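\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hil}{\mathcal{H}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfb}{\mathfrak{B}}
\newcommand{\mfm}{\mathfrak{M}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\mfr}{\mathfrak{R}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\hm}{\widehat{\mfm}}
\newcommand{\hn}{\widehat{\mfn}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cone}{\overline{V}_+}
\newcommand{\vac}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
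\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Asymptotic Completeness of Radiation\\ in Massless Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In four-dimensional local quantum field theory with finitely many species of massless particles, these particles exhaust the radiation at all energies as soon as they exhaust the states below some arbitrarily small energy. Their outgoing fields then generate the commutant of every future light cone algebra, and the remaining matter has a mass gap, even if it contains infraparticles. Without any assumption about particles, the energy-momentum operator splits, on the whole Hilbert space, into a matter part and the integral of a canonical family of commuting positive flux operators.
\end{abstract}

\section{Introduction}

Haag and Swieca introduced phase space conditions in order to single out the quantum field theories which describe particles \cite{HS}. The sharpened nuclearity condition of Dybalski \cite{Dyb1} pursues this aim by way of additivity of energy over isolated subregions, and it was verified for the massless free field in \cite{Dyb2}. For interacting massless theories the underlying questions have remained open. Buchholz constructed outgoing fields and scattering states of massless particles \cite{Bu77}, but his construction does not say whether they account for everything that is radiated. Nor is it known in general whether the energy-momentum of a state can be recovered from asymptotic observables, as proposed in \cite{Bu94}. The available theorems concern two-dimensional conformal theories \cite{DT} and restricted ranges of energies or velocities in massive theories \cite{DG,Kr}. The present paper treats both questions for radiation, that is, for the part of a state which cannot be observed in sufficiently late future light cones. We do not restrict the energy, the number of particles, or the nature of what stays behind. In particular, the Hilbert space may contain pairs of charged infraparticles with their infrared clouds.

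We first fix the framework. Let $\mco\mapsto\mfa(\mco)$ be an isotonous net of von Neumann algebras on a Hilbert space $\hil$, indexed by the open double cones in $\real^{s+1}$. It is covariant under a continuous unitary representation $U(x)=e^{iP\cdot x}$ of translations, and the joint spectrum of $P=(H,\vec P)$ lies in the closed forward light cone $\cone$. The invariant vectors are the multiples of a unit vector $\vac$, which is cyclic for the local operators and induces the state $\om_0$. Spectral projections are written $\chi(H>\mu)$ etc., and $P_E:=\chi(H<E)$. Let $\mfm(a)$ be the von Neumann algebra generated by all $\mfa(\mco)$ with $\overline{\mco}\subset V_++a$. Its commutant $\mfn(a):=\mfm(a)'$ describes the radiation which never enters this cone \cite{Bu77,BR}. We call
\begin{equation}
\mfr:=\bigcap_a\mfm(a)\qquad\textrm{and}\qquad \mfr'=\bigvee_a\mfn(a)
\end{equation}
the algebras of matter and of radiation, respectively.

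Our first result, Theorem~\ref{flux}, needs no further assumption. It gives a decomposition
\begin{equation}
P=P^{\mat}+\int_{\ball}(1,\vec v)\,d\EE(\vec v),\qquad \ball:=\{\vec v\in\real^s\,|\,|\vec v|\leq1\},\label{split}
\end{equation}
valid on all of $\hil$. Here $P^{\mat}$ is affiliated with $\mfr$ and satisfies the spectrum condition. The values of the measure $\EE$ are commuting positive operators affiliated with $\mfr'$, and $\EE(\Sigma)$ plays the role of the energy radiated with velocities in $\Sigma$. Thus radiated energy is exactly additive, and its distribution is a well defined observable in every normal state.

For the second result let $s=3$, let the net be local and Poincar\'e covariant, and let $q^{\out}$ be the projection onto the space $\hil^{\out}$ of outgoing states of massless particles, including the vacuum. We consider the following restriction on the behavior of the theory near zero energy.
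\begin{enumerate}
\item[] \textbf{Condition IR.} For every local operator $A$
\begin{equation}
\int_0^1dE\,\log\|P_E(1-q^{\out})A\vac\|=-\infty.\label{IR}
\end{equation}
\end{enumerate}
It holds if $P_{E_0}\hil\subset\hil^{\out}$ for some $E_0>0$, however small. This is what one expects in quantum electrodynamics, or in a theory of Goldstone bosons, below the mass of the lightest massive excitation. The condition also tolerates corrections of order $e^{-c/E}$. Some hypothesis of this kind is necessary: the generalized free field with mass distribution $dm^2$ commutes at timelike distances, so all of its states are radiation, but it has no particles.

We show in Theorem~\ref{complete} that Condition IR entails completeness of the radiation at \emph{all} energies. If there are finitely many massless species, their outgoing fields generate each algebra $\mfn(a)$. Hence an operator which commutes with these fields can be measured in arbitrarily late light cones. If $P_{E_0}\hil\subset\hil^{\out}$, then $P^{\mat}$ has a mass gap of at least $E_0$, although $P$ has none. A splitting of $P$ into a photon part and a massive remainder is basic to the picture of quantum electrodynamics developed by Fr\"ohlich, Morchio and Strocchi \cite{FMS}. Finally, Corollary~\ref{AC} characterizes the theories in which $\hil^{\out}=\hil$.

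The proofs start from the known fact that the modular group of a light cone dilates the translations, see \cite{Bu78,Bo00}. The idea of moving the cuts of a null surface by half-sided modular inclusions is taken from Casini, Test\'e and Torroba \cite{CTT}, who obtained commuting generators for a null plane; see also \cite{MTW}. Section~2 contains its light cone counterpart. Modular theory only reaches the states without matter, however, and there are two main steps beyond it. The first is an analyticity estimate which extends positivity of the flux to all states (Lemma~\ref{domination}). The second is the proof that the modular dilations preserve the space of scattering states, whatever the interaction (Lemma~\ref{secondq}). Consequently, radiation which does not consist of particles cannot have a threshold.

\section{Light Cone Algebras}

Locality is not used in this section and the next. The letters $K,L$ denote non-empty compact subsets of $\real^{s+1}$, and $e_0$ is the unit vector in the time direction. We set
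\begin{equation}
\mfm(K):=\bigvee_{a\in K}\mfm(a),\qquad\mfn(K):=\mfm(K)'.
\end{equation}
Clearly $\mfm(b)\subset\mfm(a)$ for $b-a\in\cone$, so each $\mfn(K)$ lies between two algebras of the form $\mfn(a)$.

A function $x\mapsto(\Phi|U(x)\Psi)$ which vanishes on an open set vanishes identically, by the spectrum condition. This Reeh--Schlieder argument shows that $\vac$ is cyclic for $\mfm(a)$, hence separating for $\mfn(a)$. It also shows that
\begin{equation}
\hil_{\rad}:=\overline{\mfn(a)\vac}
\end{equation}
does not depend on $a$. The projection $q$ onto $\hil_{\rad}$ therefore commutes with $U$ and belongs to $\mfr$. Restriction to $\hil_{\rad}$ is a normal isomorphism of $\mfn(K)$ onto an algebra $\hn(K)$, whose commutant is $\hm(K):=q\mfm(K)q$. As restriction is injective on $\bigcup_a\mfn(a)$, inclusions and intersections of the algebras $\mfn(K)$ can be read off on $\hil_{\rad}$. In particular $\hm(K)=\bigvee_{a\in K}\hm(a)$. The vector $\vac\in\hil_{\rad}$ is cyclic and separating for each $\hm(K)$.

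We need two results from modular theory. In both, $\mfm$ is a von Neumann algebra with a cyclic and separating vector $\vac$ and modular objects $\Delta$, $J$.
\begin{enumerate}
\item[(M1)] \cite{Bo92} Let $V(\la)$ be a unitary group with positive generator such that $V(\la)\vac=\vac$ and $\Ad V(\la)\mfm\subset\mfm$ for $\la\geq0$. Then
\[
\Delta^{it}V(\la)\Delta^{-it}=V(e^{-2\pi t}\la),\qquad JV(\la)J=V(-\la).
\]
\item[(M2)] \cite{Wi,AZ} Let $\mfm_1\subset\mfm$ be a von Neumann subalgebra for which $\vac$ is cyclic, with modular operator $\Delta_1$. Suppose that $\Ad\Delta^{it}\mfm_1\subset\mfm_1$ for $t\leq0$. Then there is a group $V$ as in (M1) such that
\[
\mfm_1=\Ad V(1)\mfm,\qquad \Delta_1^{it}\Delta^{-it}=V(1-e^{-2\pi t}).
\]
\end{enumerate}
From now on $\Delta$ is the modular operator of $(\hm(0),\vac)$, and $D(r):=\Delta^{it}$ for $r=e^{-2\pi t}$. Applying (M1) to all timelike directions, we get on $\hil_{\rad}$
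\begin{equation}
D(r)U(x)D(r)^*=U(rx),\qquad \Ad D(r)\,\hm(K)=\hm(rK).\label{dil}
\end{equation}

\begin{lemma}\label{VK}
For each $K\subset\cone$ there is a unitary group $V_K$ on $\hil_{\rad}$ with positive generator, which fixes $\vac$, commutes with $U$ and satisfies
\begin{equation}
\Ad V_K(\la)\,\hm(L)=\hm(L+\la K)\quad\textrm{for all $L$ and }\la\geq0.\label{geom}
\end{equation}
For $K=\{a\}$ it is the restriction of $\la\mapsto U(\la a)$.
\end{lemma}
\begin{proof}
Since $rK\subset K+\cone$ for $r\geq1$, relation (\ref{dil}) shows that (M2) applies to $\hm(K)\subset\hm(0)$. Let $V_K$ be the resulting group. By (M1), the modular groups of both algebras act on the translations as in (\ref{dil}). Hence $V_K(1-e^{-2\pi t})$ commutes with $U$ for all $t$, and so does the whole group. For $\la>0$ we have $V_K(\la)=D(\la)V_K(1)D(\la)^*$, which gives $\Ad V_K(\la)\hm(0)=\hm(\la K)$. Translating by $b\in L$ and taking the generated algebra yields (\ref{geom}). If $K=\{a\}$, then $\Delta_1=U(a)\Delta U(a)^*$, and the last statement follows from the formula in (M2) and from (\ref{dil}).
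\end{proof}

To each $K$ we associate the continuous function
\begin{equation}
h_K(\vec v):=\min_{a\in K}\,(a^0-\vec a\cdot\vec v),\qquad \vec v\in\ball.
\end{equation}
It satisfies $h_{K+L}=h_K+h_L$ and $h_{K\cup L}=\min(h_K,h_L)$, and $h_K\geq0$ if $K\subset\cone$.

\begin{lemma}\label{order}
If $K,L\subset\cone$ and $h_K\leq h_L$, then $\mfm(a+\la L)\subset\mfm(a+\la K)$ for all $a$ and all $\la\geq0$.
\end{lemma}
\begin{proof}
By covariance and homogeneity of $K\mapsto h_K$, it suffices to consider $a=0$, $\la=1$. The identity $V_K(n)=V_K(1)^n$ and (\ref{geom}) give $\hm(nK)=\hm(K+\cdots+K)$, with $n$ summands. Dilating by $1/n$, we obtain $\mfm(b)\subset\mfm(K)$ for every rational convex combination $b$ of points of $K$. By continuity of $U$, the same holds for all $b$ in the closed convex set $\mathrm{conv}(K)+\cone$. A linear form which is bounded below on this set is a non-negative multiple of $b\mapsto b^0-\vec b\cdot\vec v$ for some $\vec v\in\ball$. The set therefore contains $L$, by the Hahn--Banach theorem.
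\end{proof}

The groups $V_K$ induce automorphisms of the radiation observables on $\hil$. For $N\in\bigcup_a\mfn(a)$, let $\beta^K_\la(N)$ be the unique element of this union which agrees with $V_K(\la)NV_K(\la)^*$ on $\hil_{\rad}$. By (\ref{geom}), $\beta^K_\la$ maps $\mfn(L)$ onto $\mfn(L+\la K)$ for $\la\geq0$, and into $\mfn(L)$ for $\la\leq0$. Hence
\begin{equation}
\beta^K_\la(\mfn(a))\subset\mfn(a+bK)\quad\textrm{for } b\geq0,\ \la\leq b.\label{past}
\end{equation}
The automorphisms extend to the norm closure $\mfb$ of $\bigcup_a\mfn(a)$. Their orbits are weakly continuous on $\hil$, because restriction is a normal isomorphism on each $\mfn(a)$. For $N\in\mfb$ and $g\in L^1(\real)$ we put
\begin{equation}
N[g]:=\int d\la\,g(\la)\beta^K_\la(N)\in\mfb,\qquad \tilde g(k):=\int d\la\,g(\la)e^{ik\la}.
\end{equation}

\section{Additivity of Radiated Energy}

The representation of $\mfb$ on $\hil$ may have parts which are disjoint from the one on $\hil_{\rad}$. This is the situation expected for infraparticles. It is therefore not clear at the outset that $\beta^K$ is implemented on $\hil$, let alone with a positive generator.

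Throughout this section $K,L\subset\cone$. We call a positive self-adjoint operator $G$ on $\hil$ \emph{$K$-admissible} if $G\vac=0$ and
\begin{equation}
e^{i\la G}\mfm(a)e^{-i\la G}\subset\mfm(a+\la K)\quad\textrm{for all $a$ and }\la\geq0.
\end{equation}
For example, $b\cdot P$ is $K$-admissible for every $b\in K$. The following lemma says that an operation on the radiation cannot remove more from a state than any admissible operator provides.

\begin{lemma}\label{domination}
Let $G$ be $K$-admissible and $\mu>0$. If $g\in L^1(\real)$ and $\tilde g$ vanishes on $[-\mu,\infty)$, then $N[g]\,\chi(G<\mu)=0$ for all $N\in\mfb$.
\end{lemma}
\begin{proof}
We may assume that $N\in\mfn(a)$, $\|N\|\leq1$ and $\|g\|_1\leq1$. The Fourier transform of $\gamma(\la):=e^{-i\mu\la}g(\la)$ vanishes on $[0,\infty)$, so $\gamma$ belongs to the Hardy class $H^1$ of the upper half-plane. For $b>0$ consider
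\begin{equation}
m_b(z):=\exp\big(-i\mu b\log(1-z/b)\big),\qquad\im z>0,
\end{equation}
with the principal branch of the logarithm. This function is analytic and satisfies $e^{-\pi\mu b}\leq|m_b|\leq1$. Its boundary values have modulus $1$ on $(-\infty,b)$ and modulus $e^{-\pi\mu b}$ on $(b,\infty)$. Moreover, $m_b(z)\to e^{i\mu z}$ as $b\to\infty$, also for real $z$. We set
\begin{equation}
N_b:=\int_{-\infty}^bd\la\,m_b(\la)\gamma(\la)\beta^K_\la(N).
\end{equation}
Then $N_b\in\mfn(a+bK)$ by (\ref{past}), $\|N_b\|\leq1$, and $N_b\to N[g]$ in norm by dominated convergence. Since $m_b\gamma\in H^1$ and $V_K$ has a positive generator, the integral of $m_b(\la)\gamma(\la)V_K(\la)$ over the whole real line vanishes. Thus
\begin{equation}
\|N_b\vac\|=\Big\|\int_b^\infty d\la\,m_b(\la)\gamma(\la)V_K(\la)N\vac\Big\|\leq e^{-\pi\mu b}.\label{small}
\end{equation}

Next, pick $X\in\mfm(a)$ and $\Phi\in\hil$, both of norm at most one. The function
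\begin{equation}
F_b(z):=(\Phi|N_be^{izG}X\vac)
\end{equation}
is analytic in the upper half-plane, continuous up to the boundary and bounded by $1$. For real $z\geq b$ the operator $e^{izG}Xe^{-izG}$ lies in $\mfm(a+zK)\subset\mfm(a+bK)$ and hence commutes with $N_b$. Since $G\vac=0$, estimate (\ref{small}) gives $|F_b(z)|\leq e^{-\pi\mu b}$ for such $z$. The bounded analytic function $F_b/m_b$ thus has boundary values of modulus at most one, and $|F_b|\leq|m_b|$ in the half-plane. In the limit $b\to\infty$ we obtain
\begin{equation}
|(\Phi|N[g]e^{izG}X\vac)|\leq e^{-\mu\,\im z},\qquad\im z>0.
\end{equation}
By the Paley--Wiener theorem, the complex measure $(\Phi|N[g]\chi(G\in\cdot\,)X\vac)$ is supported in $[\mu,\infty)$. As $\mfm(a)\vac$ is dense in $\hil$, the lemma follows.
\end{proof}

We can now apply Arveson's construction of a minimal generator \cite{Ar}. It is usually stated for automorphisms of a von Neumann algebra, so we include the argument. We write $G\preceq G'$ if $\chi(G>\mu)\leq\chi(G'>\mu)$ for all $\mu$. For commuting operators this means $G\leq G'$. Sums and products of commuting self-adjoint operators are understood in their joint spectral representation.

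\begin{proposition}\label{least}
There is a $K$-admissible operator $H_K$ such that $H_K\preceq G$ for all $K$-admissible $G$. It is affiliated with $\mfr'$ and implements $\beta^K$. In particular
\begin{equation}
\Ad e^{i\la H_K}\,\mfm(L)=\mfm(L+\la K),\qquad\la\geq0,\label{geomH}
\end{equation}
for every compact set $L$, and $e^{i\la H_K}$ restricts to $V_K(\la)$ on $\hil_{\rad}$.
\end{proposition}
\begin{proof}
Let $\mfb_\mu$ be the set of $N\in\mfb$ whose Arveson spectrum with respect to $\beta^K$ is a compact subset of $(\mu,\infty)$. Equivalently, $N=N[g]$ for some $g$ with $\tilde g\in C_0^\infty((\mu,\infty))$. Spectra add under multiplication, so $\mfb_\nu\mfb_\mu\subset\mfb_{\nu+\mu}$.

Let $p(\mu)$ be the projection onto the closed span of $\mfb_\mu\hil$. This space is invariant under $\mfr$, so $p(\mu)\in\mfr'$. The family $p(\mu)$ is decreasing and right-continuous, and $p(\mu)=1$ for $\mu<0$, since then $1\in\mfb_\mu$. Lemma~\ref{domination}, applied to the adjoints of the elements of $\mfb_\mu$, gives
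\begin{equation}
p(\mu)\leq\chi(G>\mu),\qquad\mu\geq0,
\end{equation}
for every $K$-admissible $G$. Such operators exist, so $p(\mu)\to0$ as $\mu\to\infty$, and $p(0)\vac=0$. Hence $p(\mu)=\chi(H_K>\mu)$ for a positive self-adjoint operator $H_K$, which is affiliated with $\mfr'$, annihilates $\vac$ and satisfies $H_K\preceq G$.

Set $\gamma_\la:=\Ad e^{i\la H_K}$. Any element of $\mfb_\nu$ maps $p(\mu)\hil$ into $p(\mu+\nu)\hil$ for all $\mu$, so its spectrum with respect to $\gamma$ lies in $[\nu,\infty)$. Applying this also to adjoints, we see that an element with $\beta^K$-spectrum in a compact interval has $\gamma$-spectrum in the same interval. For $N\in\mfb$ with compact spectrum, the Fourier transform of any matrix element of
\[
(\la,\la')\mapsto\gamma_\la(\beta^K_{\la'}(N))
\]
is therefore supported on the diagonal. A bounded continuous function with this property depends only on $\la+\la'$, so $\gamma_\la(N)=\beta^K_\la(N)$. Smearing with an approximate identity extends this equality to all $N\in\mfb$. Taking commutants gives (\ref{geomH}), which shows that $H_K$ is $K$-admissible. The last statement follows from $e^{i\la H_K}N\vac=\beta^K_\la(N)\vac$.
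\end{proof}

Minimality also forces these generators to be additive.

\begin{lemma}\label{additive}
The operators $H_K$ commute with each other and with $U$, and
\begin{enumerate}
\item[(a)] $H_K\leq H_L$ if $h_K\leq h_L$,
\item[(b)] $H_{K+L}=H_K+H_L$ and $H_{rK}=rH_K$ for $r>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by $U(x)$ preserves the set of $K$-admissible operators, hence its least element. Next, let $Z(\la):=e^{i\la H_L}$. For $\la,\tau\geq0$, relation (\ref{geomH}) gives
\[
\Ad\big(Z(-\la)e^{i\tau H_K}Z(\la)\big)\,\mfm(a)=\Ad Z(-\la)\,\mfm(a+\tau K+\la L)=\mfm(a+\tau K).
\]
Thus $Z(-\la)H_KZ(\la)$ is $K$-admissible. By minimality, $p:=\chi(H_K>\mu)$ satisfies $(1-p)Z(\la)p=0$ for $\la\geq0$. Since $H_L\geq0$, this extends analytically to all real $\la$. So $H_K$ and $H_L$ commute.

If $h_K\leq h_L$, then $H_L$ is $K$-admissible by Lemma~\ref{order}, which proves (a). By (\ref{geomH}), $H_K+H_L$ is $(K+L)$-admissible, so $H_{K+L}\leq H_K+H_L$. On the other hand, $G:=H_{K+L}-H_K$ is positive by (a), and
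\[
\Ad e^{i\la G}\,\mfm(a)=\Ad e^{-i\la H_K}\,\mfm(a+\la L+\la K)=\mfm(a+\la L),\qquad\la\geq0.
\]
Hence $G$ is $L$-admissible and $H_L\leq G$. Finally, an operator is $K$-admissible if and only if its multiple by $r$ is $rK$-admissible.
\end{proof}

We define $H^{\rad}:=H_{\{e_0\}}$, so that $H^{\rad}\leq H$, and $H^{\mat}:=H-H^{\rad}$. A measure with values in the positive operators bounded by $H$ is understood in the sense of quadratic forms on the domain of $H$.

\begin{theorem}\label{flux}
There is a unique such measure $\EE$ on $\ball$ for which
\begin{equation}
H_K=\int_\ball h_K(\vec v)\,d\EE(\vec v)\quad\textrm{for all }K\subset\cone.\label{rep}
\end{equation}
Its values are affiliated with $\mfr'$, annihilate $\vac$, and commute with each other and with $U$. The operator $P^{\mat}$ defined by (\ref{split}) is affiliated with $\mfr$, has spectrum in $\cone$ and vanishes on $\hil_{\rad}$. Its time component $H^{\mat}$ satisfies
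\begin{equation}
\chi(H^{\mat}<E)\hil=\overline{\mfr'P_E\hil},\qquad E>0.\label{matter}
\end{equation}
\end{theorem}
\begin{proof}
The differences $h_K-h_L$ form a real vector space which contains the affine functions. It is a lattice, because
\[
\min(h_K-h_L,\,h_{K'}-h_{L'})=h_{(K+L')\cup(K'+L)}-h_{L+L'}.
\]
By the Stone--Weierstrass theorem it is dense in $C_\real(\ball)$, which gives uniqueness. By Lemma~\ref{additive}, the map $f=h_K-h_L\mapsto H_K-H_L$ is well defined, linear and positive, and $|H_K-H_L|\leq\|f\|_\infty H^{\rad}$. Hence $H_K-H_L=H^{\rad}Y(f)$, where $Y(f)$ vanishes on the kernel of $H^{\rad}$ and $\|Y(f)\|\leq\|f\|_\infty$. Thus $Y$ extends to a positive linear map from $C(\ball)$ into the abelian von Neumann algebra generated by the $H_K$. The Riesz theorem represents $Y$ by a measure with values in this algebra. Multiplying it by $H^{\rad}$ gives $\EE$.

For $a\in\cone$ we have $a\cdot P^{\mat}=a\cdot P-H_{\{a\}}$. This operator is positive, since $a\cdot P$ is $\{a\}$-admissible. By Lemma~\ref{VK} and Proposition~\ref{least}, $a\cdot P$ and $H_{\{a\}}$ agree on $\hil_{\rad}$ and implement the same automorphisms of $\mfb$. Their difference therefore vanishes on $\hil_{\rad}$ and is affiliated with $\mfb'=\mfr$.

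The inclusion $\supset$ in (\ref{matter}) follows from $H^{\mat}\leq H$ and $\chi(H^{\mat}<E)\in\mfr$. Let $e$ be the projection onto the orthogonal complement of the right-hand side in the left-hand side. Both spaces are invariant under $\mfr'$ and $U$, so $e$ belongs to $\mfr$ and commutes with $H^{\mat}$ and $H^{\rad}$. For $\delta>0$ put $e_\delta:=e\,\chi(H^{\mat}<E-\delta)\in\mfr$. The projection $e_\delta\,\chi(H^{\rad}<\delta)$ is dominated by both $e$ and $P_E$, so it vanishes. Hence $H^{\rad}-\delta e_\delta$ is positive. It is $\{e_0\}$-admissible, because $e_\delta\vac=0$ and $e_\delta$ belongs to every $\mfm(a)$. Minimality of $H^{\rad}$ gives $e_\delta=0$, and letting $\delta\to0$ we get $e=0$.
\end{proof}

The next proposition relates $\EE$ to local observations at late times. A light ray which leaves the origin with velocity $\vec v$ enters the cone $V_++ta$, $t>0$, precisely if $h_{\{a\}}(\vec v)<0$. If there is no flux near these velocities, an observer in that cone eventually sees only matter. We write $\|\varphi\|_{\mfm}$ for the norm of the restriction of a functional $\varphi$ to an algebra $\mfm$.

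\begin{proposition}\label{relax}
Let $a\in\real^{s+1}$, $\delta>0$, and let $\om$ be the state of a unit vector $\Psi$ which is annihilated by $\EE(\{h_{\{a\}}<\delta\})$. Then
\begin{equation}
\lim_{t\to\infty}\|\om-\om_0\|_{\mfm(ta)}=\|\om-\om_0\|_{\mfr}.\label{limit}
\end{equation}
The right-hand side vanishes if and only if $\Psi\in\hil_{\rad}$. For $a=e_0$, relation (\ref{limit}) holds for all normal states $\om$.
\end{proposition}
\begin{proof}
The algebras $\mfm(te_0)$ decrease to $\mfr$, so the last statement follows from weak compactness of their unit balls. For general $a$, choose $c$ so large that $K:=\{a+ce_0,(\delta+c)e_0\}\subset\cone$. By (\ref{rep}), $H_K=(\delta+c)H^{\rad}-G$, where
\[
G:=\int\max(\delta-h_{\{a\}},0)\,d\EE .
\]
From $\mfm(ta+tce_0)\subset\mfm(tK)$ and (\ref{geomH}) we get, after translating by $-tce_0$,
\[
\mfr\subset\mfm(ta)\subset\Ad e^{-itG}\,\mfm(t\delta e_0).
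\]
Since $G\Psi=G\vac=0$, this proves (\ref{limit}).

On $\hil_{\rad}$ the projection $\chi(H^{\rad}=0)\in\mfr'$ is the projection onto the cyclic vector $\vac$. So $\mfr'$ acts irreducibly there, and $qRq=\om_0(R)q$ for $R\in\mfr$. Hence $\om=\om_0$ on $\mfr$ if $\Psi\in\hil_{\rad}$. The converse follows from $q\in\mfr$ and $\om_0(q)=1$.
\end{proof}

\section{Completeness of Massless Particles}

In this section $s=3$, the net is local, and $U$ extends to a covariant representation of the Poincar\'e group. Let $\mfh$ be the spectral subspace of $P$ for the boundary of $\cone$ with the origin removed, and let $q_1$ be the projection onto it. We use the following results of the collision theory of massless bosons \cite{Bu77}, see also \cite{AD}.

Let $A=A^*\in\mfa(\mco)$ be a time derivative, of sufficiently high order, of a local operator smeared with a test function of compact support. Then there is a self-adjoint outgoing field $A^{\out}$ with $A^{\out}\vac=q_1A\vac=:\psi$, which depends only on $\psi$. It is the strong limit, on a core, of bounded self-adjoint operators localized in $\mco+\{(t,\vec x)\,|\,|\vec x|=t\}$, with $t$ ranging over intervals which move to $+\infty$. The unitaries $W(\psi):=e^{iA^{\out}}$ transform covariantly under translations and satisfy
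\begin{equation}
W(\psi)W(\psi')=e^{-i\,\im(\psi|\psi')}W(\psi+\psi'),\qquad\om_0(W(\psi))=e^{-\frac12\|\psi\|^2}.
\end{equation}
The space $\hil^{\out}$ is the closed span of the vectors $W(\psi)\vac$, and is thereby identified with the symmetric Fock space over $\mfh$.

For a region $V$, let $\DD(V)$ be the real space of the vectors $\psi$ obtained with $\overline{\mco}\subset V$, and put $V_-:=-V_+$. The approximants of $A^{\out}$ converge in the strong resolvent sense, so their localization gives
\begin{equation}
W(\psi)\in\mfm(a)\ \textrm{ for }\psi\in\DD(V_++a),\qquad W(\psi)\in\mfn(a)\ \textrm{ for }\psi\in\DD(V_-+a).\label{huygens}
\end{equation}
The second relation is Huygens' principle: for $\overline{\mco}\subset V_-+a$, the approximants are eventually spacelike to any given compact subset of $V_++a$. It implies that all $W(\psi)$ belong to $\mfr'$ and that $\hil^{\out}\subset\hil_{\rad}$.

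Let $\LL_\pm$ be the closure of $\DD(V_\pm)$. It contains $\psi=q_1A\vac$ for \emph{every} self-adjoint $A$ in the von Neumann algebra of $V_\pm$. Indeed, by Kaplansky's theorem we may take $A$ local and smeared. Then $\psi-U(\pm\tau e_0)\psi$, $\tau>0$, comes from the time derivative of an operator localized in the same cone. Its mean over $\tau\in[0,T]$ tends to $\psi$ as $T\to\infty$, and this step can be iterated. Consequently $\LL_\pm$ are Lorentz invariant, and $\LL_\pm+i\LL_\pm$ are dense in $\mfh$ by the Reeh--Schlieder argument.

\begin{lemma}\label{secondq}
Let $Z$ be a unitary on $\hil_{\rad}$ such that $Z\vac=\vac$, $Z\mfh=\mfh$ and $\Ad Z\,\hm(0)\subset\hm(0)$. Then $Z\hil^{\out}=\hil^{\out}$, and on this space $Z$ is the second quantization of $Z|_\mfh$.
\end{lemma}
\begin{proof}
We work on $\hil_{\rad}$. As $\vac$ is separating for $\hm(0)$, the map $\psi\mapsto W(\psi)\in\hm(0)$ extends by strong continuity from $\DD(V_+)$ to $\LL_+$. For $\psi\in\LL_+$ let $\phi(\psi)$ be the generator of $\la\mapsto W(\la\psi)$. It is affiliated with $\hm(0)$, and it is reduced by $\hil^{\out}$, where it is the Fock space field. In particular $\phi(\psi)N\vac=N\psi$ for $N\in\hn(0)$.

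We claim that $\hn(0)\vac$ is a core for $\phi(\psi)$. Let $\phi_0$ be the closure of the restriction to this domain. By (\ref{huygens}), the domain of $\phi_0$ contains the exponential vectors
\[
\exp(i\xi)=e^{\frac12\|\xi\|^2}W(\xi)\vac,\qquad\xi\in\DD(V_-).
\]
For $\Phi\in\hil^{\out}$, the functions $\xi\mapsto(\Phi|(\phi(\psi)\pm i)\exp(i\xi))$ are continuous and holomorphic on $\mfh$. If one of them vanishes on $\DD(V_-)$, it vanishes on the complex span of this space, hence on $\mfh$. Then $\Phi=0$, since the exponential vectors span a core for the Fock space field. So $\phi_0$ extends the Fock space field, and its domain contains all $W(\la\psi)\vac$. This domain is invariant under $\hn(0)$, so it contains the span of $\hn(0)W(\la\psi)\vac$, $\la\in\real$. The latter is dense and invariant under the group $W(\la\psi)$, which proves the claim.

Now $Z$ commutes with $q_1$ and maps $\hm(0)_{\mathrm{sa}}\vac$ into itself, so $Z\LL_+\subset\LL_+$. The self-adjoint operator $Z\phi(\psi)Z^*$ is affiliated with $\hm(0)$ and maps $\vac$ to $Z\psi$. It therefore agrees with $\phi(Z\psi)$ on the core $\hn(0)\vac$, and the two operators are equal. Hence $ZW(\psi)\vac=W(Z\psi)\vac$ for $\psi\in\LL_+$. These vectors $W(\psi)\vac$ are total in $\hil^{\out}$, because $\LL_++i\LL_+$ is dense in $\mfh$.
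\end{proof}

As a first application we identify $\EE$ on scattering states. On $\mfh$ we have $P=\int(1,\vec v)\,d\EE$ and $|\vec P|=H$. A probability measure on $\ball$ whose barycenter has length one is a point mass. Composing the map $Y$ from the proof of Theorem~\ref{flux}, restricted to $\mfh$, with characters, we find $H_K=H\,h_K(\vec P/H)$ on $\mfh$. Lemma~\ref{secondq} with $Z=V_K(\la)$, $\la\geq0$, then gives
\begin{equation}
\EE(\Sigma)|_{\hil^{\out}}=d\Gamma\big(|\vec p|\,1_\Sigma(\vec p/|\vec p|)\big),
\end{equation}
where $\vec p$ is the single-particle momentum. This is the total energy of the particles which move in the directions $\Sigma$.

The second application concerns the projection $q_\perp:=q-q^{\out}$ onto the radiation which is not made of massless particles.

\begin{proposition}\label{nothreshold}
The projection $q_\perp$ commutes with the dilations $D(r)$. For every local operator $A$, either $q_\perp A\vac=0$ or
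\begin{equation}
\int_0^1dE\,\log\|P_Eq_\perp A\vac\|>-\infty.\label{logint}
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{dil}), $D(r)$ leaves $\mfh$ invariant, and the first statement follows from Lemma~\ref{secondq}. For the second we may translate $A$ into $\mfm(0)$. Then $qA\vac\in\hm(0)\vac$ lies in the domain of $\Delta^{1/2}$, and so does $\xi:=q_\perp A\vac$.

On $q_\perp\hil$ the operator $H$ is injective and $D(r)HD(r)^*=rH$. By the Stone--von Neumann theorem this space is of the form $L^2(\real_+,dE/E;\mathcal K)$, with $H$ acting as multiplication by $E$ and $(\Delta^{it}\xi)(E)=\xi(e^{-2\pi t}E)$. Suppose that $\xi\neq0$, and choose a unit vector $k\in\mathcal K$ such that $\eta(E):=(k|\xi(E))$ does not vanish almost everywhere. Since $\xi$ is in the domain of $\Delta^{1/2}$, the function $w\mapsto\eta(e^w)$ is the boundary value of an $H^2$ function on the strip $0<\im w<\pi$. The logarithm of the modulus of a non-zero Hardy function is integrable with respect to harmonic measure. In the variable $E$ this measure is $dE/\pi(1+E^2)$, so $\log|\eta|$ is integrable on $(0,1)$. By Jensen's inequality
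\[
\log\|P_E\xi\|^2\geq\log\Big(\frac1E\int_{E/2}^EdE'\,|\eta(E')|^2\Big)\geq-\log2+\frac2E\int_{E/2}^EdE'\,\log|\eta(E')|^2 .
\]
The right-hand side is integrable over $0<E<1$ by Fubini's theorem.
\end{proof}

We say that there are \emph{finitely many massless species} if $\mfh$ carries a finite sum of irreducible representations of the Poincar\'e group. This assumption is used only to obtain timelike duality on $\mfh$. For a real subspace $\LL\subset\mfh$, we denote by $\LL'$ its complement with respect to the form $\im(\cdot|\cdot)$.

\begin{lemma}\label{duality}
If there are finitely many massless species, then $\LL_-=\LL_+'$.
\end{lemma}
\begin{proof}
By (\ref{huygens}), $\LL_1:=\LL_-$ is contained in $\LL_2:=\LL_+'$. Since $\LL_\pm+i\LL_\pm$ are dense, both $\LL_1$ and $\LL_2$ are standard subspaces; let $J_1$, $J_2$ be their modular conjugations. Both subspaces are Lorentz invariant and are mapped into themselves by $U(x)$, $x\in V_-$. Thus $J_i$ commutes with the Lorentz transformations, and $J_iU(x)J_i=U(-x)$ by the version of (M1) for standard subspaces \cite{Lo}. So the unitary $\Gamma:=J_1J_2$ lies in the commutant of the Poincar\'e group on $\mfh$, which is finite dimensional. It follows that $\Gamma^{-1}$ is a norm limit of positive powers of $\Gamma$. Moreover,
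\[
\Gamma\LL_2=J_1\LL_2'\subset J_1\LL_1'=\LL_1\subset\LL_2 .
\]
Hence $\Gamma^{-1}\LL_2\subset\LL_2$ as well, and $\LL_2\subset\Gamma\LL_2\subset\LL_1$.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{complete}
Suppose that Condition IR holds. Then $\hil_{\rad}=\hil^{\out}$. If there are finitely many massless species, then in addition:
\begin{enumerate}
\item[(a)] For every $a$ there holds, on the whole Hilbert space $\hil$,
\begin{equation}
\mfm(a)'=\{\,W(\psi)\ |\ \psi\in\DD(V_-+a)\,\}''.
\end{equation}
The commutant of all outgoing massless fields is the matter algebra $\mfr$.
\item[(b)] For every $E>0$, the space $\chi(H^{\mat}<E)\hil$ is the closed span of the vectors $W(\psi)\Psi$, where $\Psi\in P_E\hil$ and $\psi\in\DD(\real^4)$.
\item[(c)] If $P_{E_0}\hil\subset\hil^{\out}$ for some $E_0>0$, then the spectrum of $P^{\mat}$ is contained in $\{0\}\cup\{p\in V_+\,|\,p^2\geq E_0^2\}$, and the kernel of $H^{\mat}$ is $\hil^{\out}$.
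\end{enumerate}
\end{theorem}
\begin{proof}
We have $\|P_Eq_\perp A\vac\|\leq\|P_E(1-q^{\out})A\vac\|$. Comparing (\ref{IR}) with (\ref{logint}), we find $q_\perp A\vac=0$ for all local $A$. Hence $q_\perp=0$.

(a) By covariance we may take $a=0$. Let $\mathfrak F_\pm$ be the von Neumann algebras generated on $\hil_{\rad}=\hil^{\out}$ by $W(\psi)$, $\psi\in\LL_\pm$. By (\ref{huygens}), $\mathfrak F_+\subset\hm(0)$ and $\mathfrak F_-\subset\hn(0)$. Araki's duality theorem states that the commutant of the Weyl algebra of a closed real subspace $\LL$ in Fock space is the Weyl algebra of $\LL'$ \cite{Araki}. With Lemma~\ref{duality} it gives
\[
\hn(0)=\hm(0)'\subset\mathfrak F_+'=\mathfrak F_-\subset\hn(0).
\]
Restriction to $\hil_{\rad}$ is a normal isomorphism on $\mfn(0)$, so the operators $W(\psi)$, $\psi\in\DD(V_-)$, generate $\mfn(0)$ on $\hil$. Taking the union over $a$, we see that the outgoing fields generate $\mfr'$.

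(b) By (a) and the Weyl relations, the span of the $W(\psi)$ is strongly dense in $\mfr'$. Now apply (\ref{matter}).

(c) By (b), $\chi(H^{\mat}<E_0)\hil\subset\hil^{\out}=\hil_{\rad}$, and $H^{\mat}$ vanishes on this space. So $H^{\mat}$ has kernel $\hil^{\out}$ and no spectrum in $(0,E_0)$. A Lorentz transformation $\Lambda$ maps $K$-admissible operators to $\Lambda K$-admissible ones, and hence $H_K$ to $H_{\Lambda K}$. Therefore $P^{\mat}$ transforms as a four-vector and its spectrum is Lorentz invariant. Every non-zero $p\in\cone$ with $p^2<E_0^2$ can be boosted to an energy in $(0,E_0)$, so it is not in the spectrum.
\end{proof}

Part (b) says that arbitrarily energetic radiation adds nothing to the problem of asymptotic completeness. Any closed space of scattering states which is stable under the outgoing massless fields and contains $P_E\hil$ also contains all states whose matter energy is below $E$.

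\begin{corollary}\label{AC}
There holds $\hil^{\out}=\hil$ if and only if Condition IR is satisfied and every normal state $\om$ relaxes to the vacuum uniformly on light cones, that is,
\[
\lim_{t\to\infty}\|\om-\om_0\|_{\mfm(te_0)}=0.
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{relax}, uniform relaxation is equivalent to $\hil_{\rad}=\hil$. Together with Condition IR it gives $\hil^{\out}=\hil$, by the first statement of Theorem~\ref{complete}. Conversely, $\hil^{\out}=\hil$ implies both $\hil_{\rad}=\hil$ and (\ref{IR}).
\end{proof}

\section{Conclusions}

The asymptotic structure of radiation is fixed to a large extent by the light cone algebras alone. In every theory the radiated energy-momentum is accounted for by the commuting observables $\EE(\Sigma)$, whether or not there are particles, and whatever matter is present. This gives the radiative part of the completeness relation proposed in \cite{Bu94}, with flux operators in place of particle detectors. In four dimensions, the question whether the radiation consists of particles is decided in an arbitrarily small neighborhood of zero energy. When these particles exhaust such a neighborhood, the infrared and the particle creation problems separate: the radiation is described by free fields in every normal state, and what remains has a mass gap.

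Three matters are not settled here. First, Condition IR is an assumption. We have not derived it from a phase space condition such as that of \cite{Dyb1}, nor verified it in an interacting four-dimensional model. Second, we have not shown that the matter consists of particles or infraparticles. Theorem~\ref{complete} reduces this to a problem with a mass gap, posed for $\mfr$ and $P^{\mat}$. Third, in theories with a stress-energy tensor one expects $\EE$ to agree with the energy flux operators defined by integrals of that tensor at null infinity \cite{HM}. We have identified $\EE$ on the scattering states of massless particles and through Proposition~\ref{relax}, but have not proved convergence of such integrals.

\end{document}
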